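\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ese}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bo}{\overline\omega}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\PP}{\mathrm{P}}

\begin{document}
\title{Renewal-type Limit Theorem for Even Continued Fractions:\\ Singular Measures and the Optimal Range of Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F. Cellarosi proved that the first denominator exceeding $L$ in a continued fraction with even partial quotients, divided by $L$, has a limiting distribution jointly with a fixed number of neighboring digits. His theorem concerns one smooth invariant measure. We prove it for every non-atomic ergodic invariant measure that is not bilaterally deterministic, under a logarithmic moment condition which is also necessary. No mixing is assumed, and the exception cannot be removed. The digits converge in total variation, and we determine exactly how many of them may be included. For absolutely continuous measures these are all the following digits and about $\frac{4}{\pi^2}\log L\log\log L$ preceding ones, with a cutoff profile given by the Landau distribution.
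\end{abstract}

\section*{Introduction}
Let $\omega_n$ and $q_n$ be the digits and the denominators in the expansion of an irrational $\alpha\in(0,1)$ as a continued fraction with even partial quotients (ECF) \cite{Sch}, and let $n_L$ be the first index with $q_n>L$. F. Cellarosi \cite{Cel}, following Ya. Sinai and C. Ulcigrai \cite{SU}, proved that $q_{n_L}/L$ and the digits $\omega_{n_L+j}$, $-N_1<j\leq N_2$, have a joint limiting distribution as $L\to\infty$. There $N_1,N_2$ are fixed, and $\alpha$ is distributed according to the smooth invariant measure $\mu$ of the jump transformation $R$. For Lebesgue measure, F. Boca and J. Vandehey \cite{BV}, adapting the method of A. Ustinov \cite{Ust}, computed the limiting distribution function and obtained an error term $O(L^{-1+\varepsilon})$.

We remove the restrictions on the measure and on the number of digits. Our Main Theorem replaces $\mu$ by any non-atomic ergodic $R$-invariant probability measure with finite Lyapunov exponent, provided that some finite block of the expansion cannot be recovered from the rest of the two-sided sequence. It allows $N_2=\infty$ and any $N_1=N_1(L)$, and states that the distance from the limit is, up to $o(1)$, the probability that $n_L<N_1$. Thus the only obstruction to convergence is that the window may run past the first digit. We compute this probability for absolutely continuous measures. We also give a necessary and sufficient condition on the measure, and show that the natural extension of the statement to \emph{all} non-atomic ergodic measures with finite exponent is false, even for measures isomorphic to Bernoulli shifts. Our results give no rate of convergence, so they do not contain the error term of \cite{BV}.

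Renewal theorems under a non-lattice condition are known for H\"older potentials \cite{Lal,KK} and for weak Bernoulli increments \cite{Ber}, and M. Babillot \cite{Bab} proved mixing of geodesic flows for quasi-product measures. Gibbs measures with fixed $N_1,N_2$ are within the reach of these methods. Our hypothesis involves neither mixing nor product structure. The proof is a coupling in the manner of T. Lindvall \cite{Lin} and H. Berbee \cite{Ber}, and it uses finite modifications of a sequence to study tail events, as in the Hewitt--Savage law and in the work of K. Schmidt \cite{Schm}. The main point is that for continued fractions a single pair of interchangeable words is enough. A cutoff of the same kind as ours, with a Gaussian profile, was found by G. Huang \cite{Hua} for the initial digits of random quadratic irrationals.

Section \ref{s:prelim} fixes the notation and states the results, and Section \ref{s:rec} collects some identities for the denominators. In Section \ref{s:skew} we couple the denominators with a stationary sequence. This rests on the ergodicity of a skew product, which is proven in Appendix A. The Main Theorem is proven in Section \ref{s:main}. Sections \ref{s:cutoff} and \ref{s:example} contain the cutoff and the counterexamples.

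\section{Preliminaries and Main Result}\label{s:prelim}
\subsection{ECF-Expansions and the Map $T$}
Put $X=(0,1)\smallsetminus\Q$, $\Omega=\N\times\{\pm1\}$ and $\bo=(1,-1)$. We take the following facts from \cite{Cel,KL}. Each $\alpha\in X$ has a unique expansion
$$\alpha=\frac{1}{2k_1+\frac{\xi_1}{2k_2+\frac{\xi_2}{\ddots}}}=[[\omega_1,\omega_2,\ldots]],\qquad \omega_n=(k_n,\xi_n)\in\Omega.$$
This identifies $X$ with the set of sequences having infinitely many \emph{digits} $\omega_n\neq\bo$. The shift is $T\alpha=\xi_1(1/\alpha-2k_1)$. The convergents $p_n/q_n$ are given by
\begin{equation}\label{e:rec}
p_n=2k_np_{n-1}+\xi_{n-1}p_{n-2},\qquad q_n=2k_nq_{n-1}+\xi_{n-1}q_{n-2},
\end{equation}
with $q_{-1}=p_0=0$ and $p_{-1}=q_0=\xi_0=1$. The $q_n$ increase strictly, so $q_n\geq n+1$, and $p_n/q_n\to\alpha$. For a finite word $w$ we denote by $|w|$ its number of digits, by $wx$ the number whose digits are those of $w$ followed by those of $x\in X$, and by $[w]$ the cylinder $\{wx:x\in X\}$. Finally,
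$$r(x):=-\log x,\qquad S_n(x):=r(x)+r(Tx)+\dots+r(T^{n-1}x).$$

\subsection{The Jump Transformation and its Invariant Measures}
A \emph{letter} is a word $\bo^{\,h}(k,\xi)$ with $h\geq0$ and $(k,\xi)\neq\bo$. Let $\Sigma$ be the set of letters. Every $\alpha\in X$ splits uniquely into letters $\sigma_1,\sigma_2,\ldots$, so that $X=\Sigma^\N$. The \emph{jump transformation} $R$ is the shift on $\Sigma^\N$, that is $R=T^\theta$ with $\theta(\alpha)=|\sigma_1|$. It preserves the probability measure $\mu$ with density
$$f(\alpha)=\frac1{\log3}\left(\frac1{3-\alpha}+\frac1{1+\alpha}\right).$$

\emph{Throughout the paper, $m$ is a non-atomic, $R$-invariant, ergodic Borel probability measure on $X$.} We put
$$\rho(\alpha):=S_{\theta(\alpha)}(\alpha)=\tfrac12\log|R'(\alpha)|,\qquad \chi:=\int\rho\,\de m\in(0,\infty].$$
By (\ref{e:rho}) below, $\chi$ is finite if and only if $\log(k(h+1))$ is $m$-integrable, where $\sigma_1=\bo^{\,h}(k,\xi)$.

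\subsection{Natural Extensions}
Let $\hat X\subset\Omega^\Z$ consist of the sequences with infinitely many digits different from $\bo$ on both sides, and let $\hat T$ be the shift. The future and the past of $\omega\in\hat X$ are encoded bijectively by
$$x=[[\omega_1,\omega_2,\ldots]]\in X,\qquad y=\xi_0\,[[(k_0,\xi_{-1}),(k_{-1},\xi_{-2}),\ldots]]\in(-1,1)\smallsetminus\Q,$$
and $\hat T(x,y)=(Tx,\xi_1/(2k_1+y))$. We identify $\Sigma^\Z$ with $\{\omega_0\neq\bo\}=\{y>-\frac13\}$. The shift $\hat R$ on $\Sigma^\Z$ is then the first return map of $\hat T$, with return time $\theta$. Let $\hat m$ be the $\hat R$-invariant extension of $m$, which is ergodic. The tower measure
$$\hat\nu:=\sum_{j\geq0}\hat T^j_*\big(\hat m|_{\{\theta>j\}}\big)$$
is $\hat T$-invariant and equals $\hat m$ on $\Sigma^\Z$. Its projection $\nu$ to $X$ is $T$-invariant and may be infinite. It is $\sigma$-finite, because $\hat\nu(\omega_n\neq\bo)=1$ for all $n$. Directly from the definition,
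\begin{equation}\label{e:nu}
m\leq\nu,\qquad R_*\nu\ll m,\qquad \int r\,\de\nu=\chi.
\end{equation}

\subsection{Flexible Measures}
For $w\in\Sigma^l$, $l\geq1$, let $\hat m_w$ be the image of $\hat m|_{\{\sigma_1\cdots\sigma_l=w\}}$ under the map that erases $w$:
$$(\ldots,\sigma_0;\sigma_1,\sigma_2,\ldots)\longmapsto(\ldots,\sigma_0;\sigma_{l+1},\sigma_{l+2},\ldots).$$
This is the distribution of the contexts in which $w$ occurs. We call $m$ \emph{flexible} if there are two different words $w,w'$, of any lengths, such that $\hat m_w$ and $\hat m_{w'}$ are not mutually singular.

If $m$ is not flexible, the countably many measures $\hat m_w$ are carried by disjoint sets. Every finite block of letters is then almost surely a function of the remaining ones, that is, the process $\{\sigma_n\}$ is \emph{bilaterally deterministic} \cite{OW}. So every $m$ that is not bilaterally deterministic is flexible.

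\begin{ese}\label{ex}
The measure $m$ is flexible in each of the following cases.

(a) $m([uv])\geq c\,m([u])\,m([v])$ for some $c>0$ and all words $u,v$ over $\Sigma$. Indeed, $\hat m_w$ then dominates $c^2m([w])$ times the product of the laws of the past and the future. This covers independent letters, Gibbs measures on any sub-alphabet and, by bounded distortion, the measure $\mu$.

(b) The letters form a Markov chain. Two words of positive probability with the same first letter and the same last letter have proportional measures $\hat m_w$.

(c) The letters are weak Bernoulli (absolutely regular), with any rate. Their two-sided tail field is then trivial \cite[\S2.5]{Bra}.

(d) The $k_n\geq2$ form an arbitrary stationary ergodic sequence, for instance a Sturmian one, and the $\xi_n$ are independent fair signs, independent of it. Here $R$ need not be weakly mixing.
\end{ese}

\begin{remark}
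Every non-atomic ergodic $T$-invariant probability measure on $X$ is a multiple of some $\nu$, as one sees by restricting its natural extension to $\Sigma^\Z$. Flexibility can be checked on digits. If two words $v\neq v'$ over $\Omega$ have non-singular context measures for $\hat\nu$, divide the contexts according to the maximal run $\bo^{\,h}$ that ends the past and the letter $\sigma$ that begins the future. For some $h$ and $\sigma$, the words $\bo^{\,h}v\sigma$ and $\bo^{\,h}v'\sigma$ show that $m$ is flexible.
\end{remark}

\subsection{Main Result}
Put $\psi(\omega):=-\log|y|>0$. When $\chi<\infty$, define a measure on $(1,\infty)\times\hat X$ by
\begin{equation}\label{e:P}
\de\PP(v,\omega):=\frac1\chi\,\mathbf 1\{\log v\leq\psi(\omega)\}\,\frac{\de v}{v}\,\de\hat\nu(\omega).
\end{equation}
Lemma \ref{l:stat} shows that it is a probability measure. Let $n_L=\min\{n\in\N:q_n>L\}$ and $N\in\N$. When $n_L\geq N$, we compare the window $W_L=(\omega_{n_L+j})_{j>-N}$ of $\alpha$ with the window $W=(\omega_j)_{j>-N}$ of a point of $\hat X$. For a probability measure $\lambda$ on $X$ set
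$$D_\lambda(L,N):=\sup_{a,b}\left|\lambda\Big(n_L\geq N,\ a(W_L)<\frac{q_{n_L}}L<b(W_L)\Big)-\PP\big(a(W)<v<b(W)\big)\right|,$$
where $a,b$ range over all Borel functions of the window with values in $[1,\infty]$. Choosing $a=b$ outside a given set of windows, we see that $D_\lambda$ controls the digits in total variation. Total variation cannot be used for the ratio, since $q_{n_L}/L$ is discrete and $v$ has a density.

\begin{maintheorem}
Let $m$ be flexible, and let $\lambda\ll\nu$ be a probability measure, for example $\lambda=m$.

\emph{(i)} If $\chi<\infty$, then
$$\lim_{L\to\infty}\ \sup_{N\in\N}\big|D_\lambda(L,N)-\lambda(n_L<N)\big|=0.$$
In particular, $D_\lambda(L,N(L))\to0$ if and only if $\lambda(n_L<N(L))\to0$.

\emph{(ii)} If $\chi=\infty$, then $\lambda(a<q_{n_L}/L<b)\to0$ for all $1<a<b<\infty$. So $q_{n_L}/L$ has no limiting distribution on $(1,\infty)$.
\end{maintheorem}

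The Main Theorem of \cite{Cel} follows by taking $\lambda=m=\mu$, fixing $N$, and restricting to events that involve finitely many digits. For $m=\mu$ the admissible range of $N$ is explicit. Let $\gamma$ be Euler's constant, and let $\Phi$ be the distribution function of the Landau law, the $1$-stable law with characteristic function $\exp(-\frac\pi2|u|-iu\log|u|)$.

\begin{theorem}\label{t:cutoff}
Let $m=\mu$, let $\lambda$ be any absolutely continuous probability measure on $(0,1)$, and put $\ell=\frac4{\pi^2}\log L$. Then
$$\lim_{L\to\infty}\ \sup_{N\in\N}\left|D_\lambda(L,N)-\Phi\Big(\frac N\ell-\log(2\ell)+\gamma\Big)\right|=0.$$
Hence $D_\lambda(L,N(L))$ tends to $0$, respectively to $1$, if and only if $\frac{N(L)}{\log L}-\frac4{\pi^2}\log\log L$ tends to $-\infty$, respectively to $+\infty$.
\end{theorem}

In this case $\PP$ has density $\frac4{\pi^2}v^{-1}(1+xy)^{-2}$ on $\{1<v\leq1/|y|\}$, which is the law found in \cite{BV}.

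Flexibility is a sufficient condition. The exact one is expressed by the skew product
$$F:X\times\R\to X\times\R,\qquad F(x,s):=(Tx,s+r(x)).$$
We call $F$ \emph{ergodic} if every Borel set $B=F^{-1}B$ is null or conull for $\nu\times\Leb$.

\begin{theorem}\label{t:crit}
Let $\chi<\infty$. Then $D_\lambda(L,N)\to0$ for every fixed $N$ and every probability measure $\lambda\ll\nu$ if and only if $F$ is ergodic.
\end{theorem}

The last theorem shows that flexibility cannot be dropped, nor replaced by positive entropy, mixing or the Bernoulli property.

\begin{theorem}\label{t:example}
Let $U$ be any ergodic automorphism of finite entropy of a non-atomic standard probability space. There is a measure $m$ with $\chi<\infty$ such that $(\hat R,\hat m)$ is isomorphic to $U$ and, $m$-almost surely,
$$\operatorname{dist}(\log q_n,\Z)\leq\tfrac1{10}\qquad\text{for all }n\in\N.$$
For this measure $q_{n_L}/L$ does not converge in distribution.
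\end{theorem}

\section{Matrix Identities and Denominator Estimates}\label{s:rec}
For a word $w=\omega_1\cdots\omega_n$, the recurrence (\ref{e:rec}) gives
$$M_w:=\begin{pmatrix}0&1\\ \xi_1&2k_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\ \xi_n&2k_n\end{pmatrix}=\begin{pmatrix}\xi_np_{n-1}&p_n\\ \xi_nq_{n-1}&q_n\end{pmatrix}.$$
We put $B_w(y,x):=(y,1)\,M_w\,(x,1)^{\top}$ and $y_w:=\xi_nq_{n-1}/q_n$. The following Lemma relates the denominators to the sums $S_n$.

\begin{lem}\label{l:id}
Let $x\in X$, $w=\omega_1(x)\cdots\omega_n(x)$ and $y\in(-1,1)$. Put $x_j=T^jx$, $y_0=y$ and $y_j=\xi_j/(2k_j+y_{j-1})$. Then
\begin{gather}
(y,1)M_w=(q_n+yp_n)\,(y_n,1),\qquad q_n+yp_n=\prod_{j=1}^n|y_j|^{-1},\qquad |y_n-y_w|\leq\frac1{n+1},\label{e:row}\\
B_w(y,x_n)=(q_n+yp_n)(1+x_ny_n)=e^{S_n(x)}(1+xy)>0.\label{e:B}
\end{gather}
Moreover, as $n\to\infty$,
\begin{equation}\label{e:asym}
S_n(x)-\log(1+x_ny_n)=\log q_n(x)+o(1),
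\end{equation}
with no error term if $y=0$. For fixed $i$,
\begin{equation}\label{e:shift}
\log q_{i+n}(x)=S_i(x)+\log q_n(T^ix)+o(1).
\end{equation}
\end{lem}
\begin{proof}
For a single digit,
$$(y_{j-1},1)M_{\omega_j}=|y_j|^{-1}(y_j,1),\qquad M_{\omega_j}(x_j,1)^\top=x_{j-1}^{-1}(x_{j-1},1)^\top.$$
Iterating, we get (\ref{e:B}) and the two identities in (\ref{e:row}). All $|y_j|<1$, so $q_n+yp_n\geq1$. Since $\det M_w=\pm1$, it follows that $|y_n-y_w|=|y|/(q_n(q_n+yp_n))\leq1/q_n$.

By (\ref{e:B}), the error in (\ref{e:asym}) is $\log(1+yp_n/q_n)-\log(1+yx)$, which tends to $0$. For (\ref{e:shift}), apply (\ref{e:asym}) to $(x,0)$ at time $i+n$, and to the resulting pair $(x_i,y_i)$ at time $n$.
\end{proof}

In the notation of the Lemma we also have
\begin{align}
\omega_n\neq\bo\ &\Longrightarrow\ r(x_{n-1})\geq\log2\ \text{ and }\ |\log(1+x_ny_n)|\leq\log2,\label{e:good}\\
\omega_n=\bo\ &\Longrightarrow\ (1+y_n)^{-1}=1+(1+y_{n-1})^{-1}.\label{e:run}
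\end{align}
The first line holds because $x_{n-1}<\frac12$ and $y_n>-\frac13$. For a letter $\sigma=\bo^{\,h}(k,\xi)$ one finds $q_h=h+1$ and $q_{h+1}=2k(h+1)-h$, so that
\begin{equation}\label{e:rho}
e^{\rho(\sigma x)}=B_\sigma(0,x)=(h+1)(2k-1+\xi x)+1\in\big[k(h+1),\,3k(h+1)\big].
\end{equation}

\begin{lem}\label{l:distinct}
If $w\neq w'$, then $wx=w'x$ for at most one $x\in X$, and $M_w$, $M_{w'}$ are not proportional.
\end{lem}
\begin{proof}
If $wx=w'x$, one word is a proper prefix of the other, say $w'=wv$, and then $x=vvv\cdots$. The second claim follows, since $x\mapsto wx$ is the M\"obius map with matrix $M_w$.
\end{proof}

\section{Reduction to a Skew Product}\label{s:skew}
\subsection{Ergodicity of the Skew Product}
To keep track of the number of digits, we also consider the map
$$\tilde F(x,s,j):=(Tx,\,s+r(x),\,j+1)$$
of $X\times\R\times\Z$. Flexibility enters only through the following statement.

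\begin{prop}\label{p:erg}
Let $m$ be flexible, with $\chi$ finite or infinite. If $H$ is a bounded Borel function with $H\circ\tilde F=H$ everywhere, then for $\nu$-almost every $x$ and every $j$ the function $s\mapsto H(x,s,j)$ is almost everywhere constant. Moreover, $F$ is ergodic.
\end{prop}

Its proof is given in Appendix A.

\subsection{A Stationary Model for the Denominators}
The bijection $\hat F(\omega,s)=(\hat T\omega,s+r(x))$ of $\hat X\times\R$ preserves $\tilde\nu:=\hat\nu\times\Leb$. For $n\in\Z$ let $(x_n,y_n,s_n)$ be the coordinates of $\hat F^n(\omega,s)$, and put
$$z_n:=s_n-\log(1+x_ny_n).$$
By Lemma \ref{l:id}, $z_n-z_{n-1}=\psi(\hat T^n\omega)$. So both $s_n$ and $z_n$ increase strictly, and by (\ref{e:good}) both tend to $\pm\infty$ as $n\to\pm\infty$. For $t\in\R$ define
$$n(t):=\min\{n\in\Z:z_n>t\},\qquad V_t:=\big(z_{n(t)}-t,\ \hat T^{n(t)}\omega\big),\qquad \mathcal D:=\{s_0\leq0<s_1\}.$$
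By (\ref{e:nu}), $\tilde\nu(\mathcal D)=\chi$. The next Lemma says that the sequence $e^{z_n}$ satisfies the renewal theorem exactly, at every level.

\begin{lem}\label{l:stat}
For every $t$, the image of $\tilde\nu|_{\mathcal D}$ under $V_t$ is $\mathbf 1\{0<u\leq\psi(\omega)\}\,\de u\,\de\hat\nu(\omega)$. In particular, $\int\psi\,\de\hat\nu=\chi$.
\end{lem}
\begin{proof}
Each of the sets $\mathcal D$ and $\mathcal D_t=\{z_{-1}\leq t<z_0\}$ meets every $\hat F$-orbit exactly once. So $\hat F^{n(t)}$ is a bijection from $\mathcal D$ to $\mathcal D_t$. It preserves $\tilde\nu$, since it is a fixed power of $\hat F$ on each level set of $n(t)$. In the variable $u=z_0-t$, which is a translate of $s$ for fixed $\omega$, we have $\mathcal D_t=\{0<u\leq\psi(\omega)\}$.
\end{proof}

\subsection{Coupling with the Model}
We need the shift-coupling theorem (see \cite{AT}), and include its short proof.

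\begin{lem}\label{l:shiftc}
Let $G$ be a Borel map of a standard Borel space into itself. Let $\lambda_1,\lambda_2$ be probability measures that agree on all Borel sets $B=G^{-1}B$. Then there are random points $Z_1,Z_2$ with laws $\lambda_1,\lambda_2$, and random integers $i,i'\geq0$, such that $G^iZ_1=G^{i'}Z_2$ almost surely.
\end{lem}
\begin{proof}
Go through the pairs $(i,i')$ one at a time. At each step let $\beta_1\leq\lambda_1$ and $\beta_2\leq\lambda_2$ be the parts not yet used, and let $\beta=G^i_*\beta_1\wedge G^{i'}_*\beta_2$. Remove from $\beta_1$ the part with density $(\de\beta/\de G^i_*\beta_1)\circ G^i$, and from $\beta_2$ the analogous part. Couple these two parts conditionally independently over their common image $\beta$. They agree on invariant sets.

The remainders $\beta_1,\beta_2$ left after all steps therefore agree on invariant sets too, and $G^i_*\beta_1\perp G^{i'}_*\beta_2$ for all $i,i'$. Choose a Borel set $C$ that carries every $G^i_*\beta_1$ and is null for every $G^{i'}_*\beta_2$. The invariant set $\liminf_nG^{-n}C$ carries $\beta_1$ and is null for $\beta_2$. Hence $\beta_1=0$, and $\beta_2=0$ since it has the same mass.
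\end{proof}

\begin{lem}\label{l:couple}
Assume that $F$ is ergodic. Let $\lambda\ll\nu$ be a probability measure, $\varepsilon>0$, and $\mathcal D'\subseteq\mathcal D$ with $0<\tilde\nu(\mathcal D')<\infty$. There are a random $\alpha$ with law $\lambda$, a random $(\omega',s')$ with law $\tilde\nu(\,\cdot\,|\,\mathcal D')$, and random integers $i,i'\geq0$ such that almost surely
$$\omega_{i+n}(\alpha)=\omega'_{i'+n}\quad(n\geq1),\qquad \lim_{n\to\infty}\big(z'_{i'+n}-\log q_{i+n}(\alpha)\big)\in[0,\varepsilon].$$
Here $z'_n=z_n(\omega',s')$.
\end{lem}
\begin{proof}
Let $s$ be uniform on $[0,\varepsilon]$ and independent of $\alpha$. The laws of $(\alpha,s)$ and $(x(\omega'),s')$ are absolutely continuous with respect to $\nu\times\Leb$, so they agree on $F$-invariant sets. Couple them by Lemma \ref{l:shiftc}, and then choose the past of $\omega'$ according to its conditional law. We get $T^i\alpha=x'_{i'}$ and $s+S_i(\alpha)=s'_{i'}$. By (\ref{e:shift}) and (\ref{e:asym}),
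$$\log q_{i+n}(\alpha)=S_i(\alpha)+\log q_n(T^i\alpha)+o(1),\qquad z'_{i'+n}=s'_{i'}+\log q_n(T^i\alpha)+o(1).$$
So the limit in the statement equals $s$.
\end{proof}

\subsection{Spreading of the Denominators}
The following Lemma will let us absorb the random delay $i$.

\begin{lem}\label{l:spread}
Let $m$ be flexible and let $\lambda\ll\nu$ be a probability measure. For every $C>0$,
$$\lim_{n\to\infty}\ \sup_{t\in\R}\lambda\big(t\leq\log q_n\leq t+C\big)=0.$$
\end{lem}
\begin{proof}
Fix $c\in\R$. By Proposition \ref{p:erg}, the measures $\lambda\times\Leb|_{[0,1]}\times\delta_0$ and $\lambda\times\Leb|_{[c,c+1]}\times\delta_0$ agree on $\tilde F$-invariant sets. Lemma \ref{l:shiftc} couples them so that $\tilde F^i(\alpha,s,0)=\tilde F^{i'}(\alpha',s',0)$. The last coordinate forces $i=i'$. By (\ref{e:shift}),
$$\log q_n(\alpha)-\log q_n(\alpha')\to s'-s\in[c-1,c+1].$$
Hence, uniformly in $t$,
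$$\lambda\big(t\leq\log q_n\leq t+C\big)\leq\lambda\big(t-c-2\leq\log q_n\leq t-c+C+2\big)+o(1).$$
For $c=l(C+5)$, $l=1,\ldots,J$, the events on the right are disjoint. Summing over $l$, we see that the upper limit of the supremum is at most $1/J$, and $J$ is arbitrary.
\end{proof}

\section{Proof of the Convergence to the Limiting Distribution}\label{s:main}
\begin{prop}\label{p:upper}
Assume that $F$ is ergodic and $\chi<\infty$, and let $\lambda\ll\nu$ be a probability measure. For every $\eta>0$ there are $J$ and $L_0$ such that, for all $L\geq L_0$ and $N\in\N$,
$$\lambda(n_L<N)\leq D_\lambda(L,N)\leq\lambda(n_L<N+J)+\eta.$$
\end{prop}
\begin{proof}
The lower bound is the choice $a=1$, $b=\infty$. Since $\psi$ is integrable, there is $\varepsilon>0$ with
$$\chi^{-1}\int\min\{16\varepsilon,\psi\}\,\de\hat\nu\leq\eta/3.$$
Take the coupling of Lemma \ref{l:couple} with $\mathcal D'=\mathcal D$, and $J$ such that $i>J$ has probability at most $\eta/3$.

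Let $t=\log L$ and $(u,\tilde\omega)=V_t(\omega',s')$. By Lemma \ref{l:stat}, $(e^u,\tilde\omega)$ has law $\PP$. Put $n=n(t)-i'+i$, where $n(t)$ refers to $(\omega',s')$. We have $z'_{n(t)}=t+u$ and $z'_{n(t)-1}=t+u-\psi(\tilde\omega)$, and $n(t)\to\infty$ as $t\to\infty$. So there is $L_0$ such that for $L\geq L_0$, with probability at least $1-\eta/3$,
\begin{equation}\label{e:close}
n\geq2,\qquad|\log q_n-t-u|<2\varepsilon,\qquad|\log q_{n-1}-t-u+\psi(\tilde\omega)|<2\varepsilon.
\end{equation}

Now let $N,a,b$ be arbitrary and put $W=(\tilde\omega_j)_{j>-N}$. By the choice of $\varepsilon$, with probability at least $1-\eta/3$ the number $u$ is at distance more than $2\varepsilon$ from each of
$$0,\qquad\psi(\tilde\omega),\qquad\log a(W),\qquad\log b(W).$$
Suppose that this holds, together with (\ref{e:close}), $i\leq J$ and $n_L\geq N+J$. Then $q_{n-1}<L<q_n$, so $n=n_L$. All the indices $n_L+j$ with $j>-N$ exceed $i$, so $W_L=W$. Finally, $q_{n_L}/L$ lies in $(a(W),b(W))$ if and only if $e^u$ does. The two events in the definition of $D_\lambda$ thus coincide outside a set of probability at most $\lambda(n_L<N+J)+\eta$.
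\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Since $n_L\to\infty$ pointwise, Proposition \ref{p:upper} shows that ergodicity is sufficient.

Conversely, assume the convergence. Averaging in $s$ over short intervals preserves $F$-invariance. So it is enough to show that an invariant Borel function $H$, with $|H|\leq1$ and $1$-Lipschitz in $s$, is almost everywhere constant.

Fix $s$ and $N$. For a window $W=(\omega_j)_{j>-N}$ let $x=[[\omega_1,\omega_2,\ldots]]$ and $w=\omega_{-N+1}\cdots\omega_0$, and put
$$\phi_L(v,W):=H\big(x,\ s+\log L+\min\{\log v,N\}+\log(1+xy_w)\big).$$
By invariance and by (\ref{e:asym}) with $y=0$, we have $H(\alpha,s)=H(x_n,s+\log q_n+\log(1+x_ny_n))$ for all $n$. Take $n=n_L$ and use (\ref{e:row}). Whenever $n_L\geq N$ and $q_{n_L}\leq e^NL$, we get
$$\big|H(\alpha,s)-\phi_L(q_{n_L}/L,W_L)\big|\leq E_N(x_{n_L}),\qquad E_N(x):=\min\Big\{2,\frac1{N(1-x)}\Big\}.$$
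Next, $\phi_L(v,W)=\phi_L(1,W)+\int_0^Ng_u(W)\,\mathbf 1\{v>e^u\}\,\de u$ with $|g_u|\leq1$. The positive and negative parts of a function bounded by $1$ are averages of indicators. Hence the integral of $\phi_L(q_{n_L}/L,W_L)$ over $\{n_L\geq N\}$ differs from $\int\phi_L\,\de\PP$ by at most $2(N+1)D_\lambda(L,N)$. It follows that
$$\limsup_{L\to\infty}\left|\int H(\cdot,s)\,\de\lambda-\int\phi_L\,\de\PP\right|\leq\int E_N(x)\,\de\PP+2\PP(v>e^N).$$
The right side tends to $0$ as $N\to\infty$, and $\int\phi_L\,\de\PP$ does not involve $\lambda$. So $\int H(\cdot,s)\,\de\lambda$ is the same for all $\lambda\ll\nu$.

By continuity in $s$, there is a continuous function $H_0$ with $H(x,\cdot)=H_0$ for $\nu$-almost every $x$. By invariance, $r(x)$ is a period of $H_0$ for $\nu$-almost every $x$. As $m$ has no atoms, there are uncountably many periods, and $H_0$ is constant.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
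By Proposition \ref{p:erg}, $F$ is ergodic.

(i) In view of Proposition \ref{p:upper}, it remains to prove that $\max_n\lambda(n_L=n)\to0$. For any $n_0$ and $C$,
$$\max_n\lambda(n_L=n)\leq\lambda(n_L\leq n_0)+\lambda(q_{n_L}>e^CL)+\sup_{n>n_0}\lambda(L<q_n\leq e^CL).$$
As $L\to\infty$, the first term tends to $0$. The second tends to $\PP(v>e^C)$ by Theorem \ref{t:crit}, and this is small for large $C$. Given $C$, the third is small for large $n_0$, uniformly in $L$, by Lemma \ref{l:spread}.

(ii) Put $\varepsilon=\frac15\log a$ and choose $h\in\N$ with $1-1/h\geq e^{-\varepsilon}$. If $\omega_{-h+1}=\dots=\omega_0=\bo$, then $1+y\leq1/h$ by (\ref{e:run}), so $\psi(\omega)\leq\varepsilon$. Therefore $\hat\nu(\psi>\varepsilon)\leq h$.

Apply Lemma \ref{l:couple} with any admissible $\mathcal D'$, and put $n'=n_L-i+i'$ and $t=\log L+2\varepsilon$. With probability tending to $1$, the numbers $z'_{n'-1}$ and $z'_{n'}$ are within less than $2\varepsilon$ of $\log q_{n_L-1}$ and $\log q_{n_L}$. In that case $a<q_{n_L}/L<b$ implies
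$$z'_{n'-1}\leq t\qquad\text{and}\qquad\varepsilon<z'_{n'}-t<\log b.$$
So the first component of $V_t$ lies in $(\varepsilon,\log b)$. By Lemma \ref{l:stat},
$$\limsup_{L\to\infty}\lambda\big(a<q_{n_L}/L<b\big)\leq\frac{h\log b}{\tilde\nu(\mathcal D')}.$$
Since $\tilde\nu(\mathcal D)=\chi=\infty$, the denominator can be made arbitrarily large.
\end{proof}

\section{The Cutoff for Absolutely Continuous Measures}\label{s:cutoff}
By the Main Theorem we need only a limit law for $n_L$. We obtain it by the spectral method for stable laws of J. Aaronson and M. Denker \cite{AD}, keeping track of the centering constant.

\begin{proof}[Proof of Theorem \ref{t:cutoff}]
\emph{The measures.} By (\ref{e:B}) with $n=1$, the map $\hat T$ preserves $(1+xy)^{-2}\de x\,\de y$. The restriction of this measure to $\Sigma^\Z=\{y>-\frac13\}$ projects to $(\log3)\mu$. A $\hat T$-invariant measure on $\hat X$ is the tower over its restriction to $\Sigma^\Z$, so
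$$\de\hat\nu=\frac1{\log3}\,\frac{\de x\,\de y}{(1+xy)^2},\qquad\de\nu=\frac{2}{\log3}\,\frac{\de x}{1-x^2},\qquad\chi=\int r\,\de\nu=\frac{\pi^2}{4\log3}.$$
Thus $\lambda\ll\nu$, and the Main Theorem applies by Example \ref{ex}(a).

\emph{The length of a letter.} Since $\{\theta>j\}=\{x>j/(j+1)\}$, we have $\mu(\theta>j)=\frac1{\log3}\log\frac{2j+3}{2j+1}$. The series $\sum_{j\geq0}\big(\log\frac{2j+3}{2j+1}-\frac1{j+1}\big)$ converges absolutely, with sum $\log2-\gamma$. For imaginary $\zeta\to0$, summation by parts and the identity $\sum_{j\geq0}e^{-\zeta j}/(j+1)=-e^\zeta\log(1-e^{-\zeta})$ give
\begin{equation}\label{e:char}
1-\int e^{-\zeta\theta}\de\mu=(1-e^{-\zeta})\sum_{j\geq0}e^{-\zeta j}\mu(\theta>j)=\frac{\zeta}{\log3}\Big(\log\frac2\zeta-\gamma+o(1)\Big).
\end{equation}

\emph{The length of $n$ letters.} Give two points with exactly $n$ initial letters in common the distance $4^{-n}$, and let $\mathcal B$ be the Banach space of bounded Lipschitz functions for this metric. By (\ref{e:rho}), $|R'|\geq4$ and each function $x\mapsto\rho(\sigma x)$ is $1$-Lipschitz. So $R$ is a Gibbs--Markov map with full branches. Its transfer operator is
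$$\mathcal L\varphi(x)=\sum_{\sigma\in\Sigma}g_\sigma(x)\varphi(\sigma x),\qquad g_\sigma(x)=e^{-2\rho(\sigma x)}\frac{f(\sigma x)}{f(x)},$$
and $\|g_\sigma\|_{\mathcal B}\asymp\mu([\sigma])\asymp(k(h+1))^{-2}$. The operator has a spectral gap \cite[\S1]{AD}: for some $C$ and $c<1$,
\begin{equation}\label{e:gap}
\Big\|\mathcal L^n\varphi-\int\varphi\,\de\mu\Big\|_{\mathcal B}\leq Cc^n\|\varphi\|_{\mathcal B}.
\end{equation}
Put $\mathcal L_\zeta\varphi=\mathcal L(e^{-\zeta\theta}\varphi)$ and $\varepsilon_\zeta=|\zeta|\log(1/|\zeta|)$. As $\theta$ is constant on each $[\sigma]$,
$$\|\mathcal L_\zeta-\mathcal L\|\leq C'\int|e^{-\zeta\theta}-1|\,\de\mu=O(\varepsilon_\zeta).$$
For small $\zeta$, perturbation theory gives a simple eigenvalue $\Lambda(\zeta)$ near $1$, with an eigenfunction $\varphi_\zeta=1+O(\varepsilon_\zeta)$ of integral $1$. The rest of the spectrum stays in a fixed disc of radius less than $1$. Integrating the eigenvalue equation,
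\begin{equation}\label{e:eig}
\Lambda(\zeta)-\int e^{-\zeta\theta}\de\mu=\int(e^{-\zeta\theta}-1)(\varphi_\zeta-1)\,\de\mu=O(\varepsilon_\zeta^2).
\end{equation}

Let $\Theta_n=\sum_{j<n}\theta\circ R^j$, and let $\varphi\in\mathcal B$ be a probability density with respect to $\mu$. As $\zeta\to0$ and $n\to\infty$,
$$\int e^{-\zeta\Theta_n}\varphi\,\de\mu=\int\mathcal L_\zeta^n\varphi\,\de\mu=\Lambda(\zeta)^n(1+o(1))+o(1).$$
Take $\zeta=-iu/\ell$ with $u\neq0$ fixed, and $n=\ell\log3+O(\ell^{2/3})$. By (\ref{e:char}) and (\ref{e:eig}),
$$n\log\Lambda(\zeta)=iu\big(\log(2\ell)-\gamma\big)-iu\log|u|-\frac\pi2|u|+o(1).$$
So $\Theta_n/\ell-\log(2\ell)+\gamma$ converges to the Landau law under $\varphi\,\de\mu$. Approximating $\de\lambda/\de\mu$ in $L^1(\mu)$, we get the same under $\lambda$.

\emph{The renewal time.} By (\ref{e:rho}), $\rho\in L^2(\mu)$ and $\mathcal L\rho\in\mathcal B$. By (\ref{e:gap}) the correlations of $\rho$ decay exponentially, so $S_{\Theta_n}=\sum_{j<n}\rho\circ R^j$ has mean $n\chi$ and variance $O(n)$. By (\ref{e:asym}) with $y=0$ and (\ref{e:good}), this sum differs from $\log q_{\Theta_n}$ by at most $\log2$.

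Note that $\chi\ell\log3=\log L$, and put $n_\pm=\lfloor\ell\log3\pm\ell^{2/3}\rfloor$. Chebyshev's inequality shows that $\Theta_{n_-}<n_L\leq\Theta_{n_+}$ with probability tending to $1$ under $\mu$, hence also under $\lambda$. So $n_L/\ell-\log(2\ell)+\gamma$ converges to the Landau law. The distribution functions converge uniformly because $\Phi$ is continuous. The last assertion of the Theorem follows, since a $1$-stable law has support $\R$.
\end{proof}

\section{Measures with no Limiting Distribution}\label{s:example}
D. Ornstein and B. Weiss \cite{OW} showed that bilateral determinism can be produced by recoding a process. We give a recoding that also keeps $\log q_n$ near the integers. In this section $\|\cdot\|$ denotes the distance to $\Z$, and $K=100$.

\begin{proof}[Proof of Theorem \ref{t:example}]
By Krieger's theorem \cite{Kri}, $U$ has a finite generating partition. Cut one of its atoms into pieces of geometrically decreasing measure. This represents $U$ as the shift on a stationary ergodic sequence $\{d_n\}_{n\in\Z}$ of positive integers, where $d_0$ is unbounded and has finite mean. Almost surely, the index
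$$n^-:=\max\{i<n:d_i>d_n\}$$
exists for all $n$.

We take all signs $\xi_n=+1$, and write $Q(i,n)$ for the denominator of the word $\omega_{i+1}\cdots\omega_n$, with $Q(n,n)=1$. We define $k_n$ by induction on $n-n^-$. If $n^-<i<n$, then $d_i\leq d_n<d_{n^-}$, so $i^-\geq n^-$ and $k_i$ is already defined. Hence
$$Q(n^-,n)=Q(n^-,n-1)\,(2k_n+y),$$
where the first factor and $y\in[0,1)$ are known. As $k$ runs from $K^{d_n}$ to $3K^{d_n}$, the quantity $\log(2k+y)$ increases by more than $1$, in steps of at most $K^{-d_n}$. So we may let $k_n$ be the least integer in this range with
\begin{equation}\label{e:choice}
\|\log Q(n^-,n)\|\leq K^{-d_n}.
\end{equation}

This rule is measurable and commutes with the shift, and $d_n$ can be read off from $k_n$. No digit equals $\bo$, so $\hat R=\hat T$ on the resulting sequences. Their law $\hat m$ thus defines a system isomorphic to $U$. Its projection $m$ is ergodic, and it is non-atomic because it is not carried by a periodic orbit. Also $\chi<\infty$, since $\rho\leq\log(6K^{d_1}+1)$.

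Consider the sequence $z_n$ of Section \ref{s:skew}, normalized by $z_0=0$. We have $0<y_i\leq K^{-d_i}$. By (\ref{e:row}), for $i<n$,
\begin{equation}\label{e:zQ}
0\leq z_n-z_i-\log Q(i,n)\leq\log(1+y_i)\leq K^{-d_i}.
\end{equation}
Together with (\ref{e:choice}) this gives $\|z_n-z_{n^-}\|\leq2K^{-d_n}$. The values of $d$ increase strictly along the chain $n,n^-,(n^-)^-,\ldots$. Hence $\|z_n-z_i\|\leq2/(K-1)$ for every $i$ in the chain of $n$.

For $n\geq1$, let $i$ be the largest negative index with $d_i>\max\{d_0,\ldots,d_n\}$. All values of $d$ on $(i,n]$ are smaller than $d_i$, so the chains of $0$ and of $n$ both pass through $i$. Thus $\|z_n\|\leq4/(K-1)$, and (\ref{e:zQ}) gives
$$\|\log q_n\|=\|\log Q(0,n)\|\leq\tfrac4{99}+\tfrac1{100}<\tfrac1{10}.$$

Consequently $\log(q_{n_L}/L)$ lies in the closed set $A=\Z+[-\frac1{10},\frac1{10}]$ when $\log L\in\Z$, and in $A+\frac12$ when $\log L\in\Z+\frac12$. These sets are disjoint, and a limit law would have to be carried by both.
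\end{proof}

\section*{Appendix A}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
Let $m$ be flexible. Fix words $w\neq w'$ over $\Sigma$ such that $\kappa:=\hat m_w\wedge\hat m_{w'}\neq0$. We write a context as $(\sigma^-;x)$, where $\sigma^-=(\ldots,\sigma_{-1},\sigma_0)$ is the past and $x\in X$, and we let $y$ be the coordinate of $\sigma^-$. The effect of replacing $w'$ by $w$ is measured by
$$\delta(\sigma^-;x):=\log\frac{B_w(y,x)}{B_{w'}(y,x)}.$$
The following Lemma takes the place of the non-integrability of the stable and unstable foliations used in \cite{Cel,SU}.

\begin{lem}\label{l:atom}
The distribution of $\delta$ under $\kappa$ has no atoms.
\end{lem}
\begin{proof}
Since $m$ has no atoms, the largest measure of a cylinder of $n$ letters tends to $0$. Otherwise the cylinders of measure at least some $\varepsilon>0$ would form an infinite, finitely branching tree, and an infinite branch would be an atom. By stationarity, the law of $\sigma^-$ has no atoms either. The two marginals of $\kappa$ are dominated by these laws, so they have no atoms.

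Suppose that $\delta=c$ on a set of positive $\kappa$-measure. On this set,
$$(y,1)\,(M_w-e^cM_{w'})\,(x,1)^\top=0.$$
The matrix is non-zero by Lemma \ref{l:distinct}. So, except for at most one value of $y$, this linear equation has at most one solution $x$. Since $\kappa\leq\hat m_w$, the measure $\hat m$ gives positive mass to the graph of a Borel function from pasts to futures.

Let $m_{\sigma^-}$ be the conditional law of the future $\sigma^+$ given the past, and put $A(\sigma)=m_{\sigma^-}(\{\sigma^+\})$ for $\sigma\in\Sigma^\Z$. We have just shown that $A>0$ with positive probability. Conditioning on $\sigma_1$ gives
$$A(\sigma)=m_{\sigma^-}([\sigma_1])\,A(\hat R\sigma)\leq A(\hat R\sigma)\qquad\hat m\text{-almost surely}.$$
By invariance and ergodicity, $A$ is a positive constant. Hence $m_{\sigma^-}([\sigma_1])=1$ almost surely. So $\sigma_1$, and by stationarity the whole future, is almost surely a function of the past.

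Since $\kappa\leq\hat m_w$ and $\kappa\leq\hat m_{w'}$, it follows that $wx=w'x$ for $\kappa$-almost every context. By Lemma \ref{l:distinct}, the $x$-marginal of $\kappa$ is then concentrated at one point, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:erg}]
The averages $\varepsilon^{-1}\int_0^\varepsilon H(x,s+t,j)\,\de t$ are invariant and Lipschitz in $s$, and they converge to $H$ for almost every $s$ as $\varepsilon\to0$. So we may assume that $|H|\leq1$ and that $H$ is $1$-Lipschitz in $s$. Write $g=(s,j)$, and let
$$\Pi:=\big\{d\in\R\times\Z:\ H(\cdot,g+d)=H(\cdot,g)\ \ m\text{-almost everywhere, for every }g\big\}.$$
This is a closed subgroup of $\R\times\Z$. Let $c$ be a point in the support of the distribution of $\delta$ under $\kappa$. We claim that $d:=(c,|w|-|w'|)$ belongs to $\Pi$.

For a context $(\sigma^-;x)$ put
$$u_n=\sigma_{-n+1}\cdots\sigma_0,\qquad\alpha_n=u_nwx,\qquad\alpha_n'=u_nw'x.$$
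By stationarity, the images of $\kappa$ under $\alpha_n$ and under $\alpha'_n$ are both dominated by $m$. By (\ref{e:B}), invariance gives $H(vx,g)=H\big(x,g+(\log B_v(0,x),|v|)\big)$ for every word $v$. By (\ref{e:row}), $B_{u_nv}(0,x)$ equals $B_v(y_{u_n},x)$ times a factor that does not depend on $v$. Therefore
\begin{equation}\label{e:swap}
H(\alpha_n,g)=H\big(\alpha'_n,\,g+(\delta_n,|w|-|w'|)\big),\qquad\delta_n:=\log\frac{B_w(y_{u_n},x)}{B_{w'}(y_{u_n},x)}.
\end{equation}
Again by (\ref{e:row}), $y_{u_n}\to y$, so $\delta_n\to\delta$.

Fix $g$. The function $H(\cdot,g+d)$ can be approximated in $L^1(m)$ by functions of finitely many letters. Each such function takes the same value at $\alpha_n$ and $\alpha'_n$ once $n$ is large. Since both images of $\kappa$ are dominated by $m$,
\begin{equation}\label{e:HS}
\int\big|H(\alpha_n,g+d)-H(\alpha_n',g+d)\big|\,\de\kappa\longrightarrow0.
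\end{equation}
Let $\phi=|H(\cdot,g+d)-H(\cdot,g)|$. By (\ref{e:swap}),
$$\phi(\alpha_n)\leq\big|H(\alpha_n,g+d)-H(\alpha'_n,g+d)\big|+\min\{2,|\delta_n-c|\}.$$
For $\varepsilon>0$, the set $E=\{|\delta-c|<\varepsilon\}$ has $\kappa(E)>0$. From (\ref{e:HS}) and bounded convergence,
\begin{equation}\label{e:limsup}
\limsup_{n\to\infty}\int_E\phi(\alpha_n)\,\de\kappa\leq\varepsilon\,\kappa(E).
\end{equation}

On the other hand, $\alpha_n$ is the future of $\hat R^{-n}(\sigma^-;wx)$, and the image of $\kappa$ under $(\sigma^-;x)\mapsto(\sigma^-;wx)$ is dominated by $\hat m$. By the ergodic theorem for $\hat R^{-1}$, the Ces\`aro means of $\phi(\alpha_n)$ converge $\kappa$-almost everywhere to $\int\phi\,\de m$. So (\ref{e:limsup}) gives $\int\phi\,\de m\leq\varepsilon$. As $\varepsilon$ and $g$ are arbitrary, $d\in\Pi$.

By Lemma \ref{l:atom} there are uncountably many choices of $c$. Taking differences, we see that $\Pi\cap(\R\times\{0\})$ is an uncountable closed subgroup, so it is all of $\R\times\{0\}$. Using rational values of $s$ and continuity, $H(x,\cdot,j)$ is constant for $m$-almost every $x$ and every $j$. This extends to $\nu$-almost every $x$, because $R_*\nu\ll m$ and
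$$H(x,s,j)=H\big(Rx,\,s+\rho(x),\,j+\theta(x)\big).$$

Finally, a bounded $F$-invariant function is an $\tilde F$-invariant function that does not depend on $j$. So it equals a function $H_0(x)$ almost everywhere, and $H_0=H_0\circ R$ holds $\nu$-almost everywhere. By the ergodicity of $m$ and by (\ref{e:nu}), $H_0$ is $\nu$-almost everywhere constant. Thus $F$ is ergodic.
\end{proof}

\end{document}
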